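\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Exp}[1]{\mathrm{e}^{#1}}
\newcommand{\opone}{_{\textnormal{op},1}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the quenched large deviation principle \\ for random quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

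\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof, under weaker hypotheses, of the quenched large
deviation principle of Raqu\'epas and Schenker for quantum measurements in an
ergodic environment. The proof discards $O(\sqrt n)$ of the first $n$ outcomes
so that the others are independent up to a factor $\Exp{O(\sqrt n)}$.

\medskip
\noindent\emph{Keywords}\quad large deviations, repeated quantum measurements, quenched disorder, decoupling

\medskip
\noindent\emph{MSC2020}\quad 60F10, 81P15, 82C44
\end{abstract}

\section{Introduction}

The outcomes of successive measurements on a quantum system form a stochastic
process whose long-time statistics have been widely studied; see
e.g.~\cite{KM04,BJPP18}. If the initial state is~$\rho$ and the $j$-th
measurement uses the instrument $(\psi_{j,a})_{a\in\cA}$, then the record
$(a_1,\dotsc,a_n)$ occurs with probability
\[
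  \tr[(\psi_{n,a_n}\circ\dotsb\circ\psi_{1,a_1})(\rho)],
\]
and one asks how unlikely it is for a sum $f_1(a_1)+\dotsb+f_n(a_n)$ to take an
atypical value of order~$n$. Large deviation principles answer this question
for a fixed instrument~\cite{CJPS19,BCJP21} and, after averaging over the
disorder, for instruments chosen by a Markov chain~\cite{BJP22}. Raqu\'epas and
Schenker~\cite[Theorem in~\S2]{RS24} obtained such a principle for almost every
realization of a general ergodic environment. They apply the G\"artner--Ellis
theorem, and most of their work goes into showing that a Lyapunov exponent is
differentiable in a deformation parameter. This requires the random
Perron--Frobenius theory of~\cite{MS22,PS23}, a version of that theory valid for
all values of the parameter at once, and continuity of the resulting random
eigenmatrices.

The purpose of this note is to prove their theorem without any of those steps.
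A positivity-improving channel is bounded above and below by multiples of the
channel that resets the system to the maximally mixed state. Ignoring the
outcomes at a sparse sequence of times where such a channel occurs therefore
reduces the problem to one about independent random variables, where
Chebyshev's inequality is enough. Beyond undergraduate analysis and
probability, we use only the ergodic theorems of Birkhoff and Kingman, the
latter for the existence of the Lyapunov exponent that appears in the statement.

\paragraph*{Organization of the paper}
Section~\ref{sec:setup} contains the theorem, an outline of the argument and a
comparison with earlier work. The proof occupies Section~\ref{sec:proof},
except for a lemma on independent random variables, which is proved in
Appendix~\ref{app:indep}.

\section{Setup and main result}
\label{sec:setup}

Let $\theta$ be an ergodic measure-preserving transformation of a probability
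space $(\Omega,\pp)$, and let $\cA$ be a finite set of outcomes. We write
$\|\cdot\|_1$ for the trace norm on the matrix algebra $\cB(\cc^d)$,
$\|\cdot\|\opone$ for the induced norm on linear maps, and $\St$ for the compact
set of positive semidefinite matrices of trace~$1$. A linear map on
$\cB(\cc^d)$ is \emph{positive} if it sends $\St$ to positive semidefinite
matrices, and \emph{positivity improving} if it sends $\St$ to positive
definite matrices.

For each $\omega\in\Omega$ we are given a function $f_\omega:\cA\to\rr$ and an
\emph{instrument} $(\psi_{\omega,a})_{a\in\cA}$, both measurable in~$\omega$. An
instrument is a family of completely positive maps on $\cB(\cc^d)$ whose sum
$\varphi_\omega:=\sum_{a}\psi_{\omega,a}$ preserves the trace; we will only use
that these maps are positive. For $\rho\in\St$, the law of the measurement
record is the probability measure $p_{\omega,\rho}$ on $\cA^\nn$ with marginals
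\begin{equation}\label{eq:QMP}
  p^{(n)}_{\omega,\rho}(a_1,\dotsc,a_n)
  =\tr[(\psi_{\theta^{n-1}\omega,a_n}\circ\dotsb\circ\psi_{\omega,a_1})(\rho)].
\end{equation}
We study the Birkhoff sums
$\Sigma_{\omega,n}:=\sum_{j=1}^n f_{\theta^{j-1}\omega}(a_j)$. For
$\alpha\in\rr$, set
\[
  \varphi^{(\alpha)}_\omega:=\sum_{a\in\cA}\Exp{\alpha f_\omega(a)}\psi_{\omega,a}
  \qquad\text{and}\qquad
  \Phi^{(\alpha)}_{n,\omega}:=
  \varphi^{(\alpha)}_{\theta^{n-1}\omega}\circ\dotsb\circ\varphi^{(\alpha)}_{\omega}.
\]
Expanding the composition gives the moment generating function,
\begin{equation}\label{eq:mgf}
  M^{(n)}_{\omega,\rho}(\alpha):=\int\Exp{\alpha\Sigma_{\omega,n}}\dd p_{\omega,\rho}
  =\tr[\Phi^{(\alpha)}_{n,\omega}(\rho)].
\end{equation}
We make two assumptions, labeled so as to match~\cite{RS24}:
\begin{description}
  \item[(A2)] For some $N_0\in\nn$, the map $\Phi^{(0)}_{N_0,\omega}$ is
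  positivity improving with positive probability.
  \item[(A3$'$)] The function $F_\omega:=\max_{a\in\cA}|f_\omega(a)|$ is
  $\pp$-integrable.
\end{description}
For each $\alpha$, the \emph{top Lyapunov exponent}
\begin{equation}\label{eq:lambda}
  \lambda(\alpha):=\lim_{n\to\infty}\frac1n\log\|\Phi^{(\alpha)}_{n,\omega}\|\opone
\end{equation}
then exists almost surely and is a finite constant; we check this in
Section~\ref{ssec:prelim}.

\begin{theorem}\label{thm:main}
Assume \textnormal{(A2)} and \textnormal{(A3$'$)}, and let
$\lambda^*(s):=\sup_{\alpha\in\rr}(s\alpha-\lambda(\alpha))$. There is a set
$\Omega_0$ of full $\pp$-measure such that, for all $\omega\in\Omega_0$, all
$\rho\in\St$ and all Borel sets $E\subseteq\rr$,
\begin{align}
  \liminf_{n\to\infty}\frac1n\log p^{(n)}_{\omega,\rho}
  \{\Sigma_{\omega,n}/n\in E\}
  &\geq-\inf_{s\in\operatorname{int}E}\lambda^*(s),\label{eq:lower}\\
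  \limsup_{n\to\infty}\frac1n\log p^{(n)}_{\omega,\rho}
  \{\Sigma_{\omega,n}/n\in E\}
  &\leq-\inf_{s\in\operatorname{cl}E}\lambda^*(s).\label{eq:upper}
\end{align}
\end{theorem}

The proof, given in Section~\ref{sec:proof}, has three steps.
\begin{description}
  \item[Step 1.] The ergodic theorems provide the set $\Omega_0$
  (Lemma~\ref{lem:ergodic}). After this step, $\omega$ is fixed.
  \item[Step 2.] We sum over the outcomes in positivity-improving blocks
  located at times $t_k$ of order~$k^2$. The law of the remaining outcomes is
  comparable to a product measure that does not depend on~$\rho$
  (Lemma~\ref{lem:product}).
  \item[Step 3.] Markov's inequality gives the upper bound. For the lower
  bound, we tilt the product measure and apply Chebyshev's inequality
  (Lemma~\ref{lem:indep}). The tilt is chosen separately for each~$n$, so we
  never have to differentiate~$\lambda$.
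\end{description}

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem of~\cite{RS24}. Besides~(A2),
it is assumed there that $\theta$ is invertible, that every $\varphi_\omega$ is
irreducible, that $\log\inf_{X\in\St}\|\varphi_\omega^*(X)\|_1$ is
integrable~(A1), and that $\Exp{\alpha F}$ is integrable for all
$\alpha\in\rr$~(A3). We do not need the first three conditions, and the last
implies~(A3$'$). On the other hand, our argument does not yield the
differentiability of~$\lambda$, which is not part of the theorem but is
obtained along the way in~\cite{RS24}.
\end{remark}

\begin{remark}
In the October 2024 preprint~\cite{RS24}, the deformation has weights
$\Exp{-\alpha f_\omega(a)}$. With that convention, the rate function must be
read as $s\mapsto\lambda^*(-s)$, as the case $f\equiv1$ shows. We have reversed
the sign of~$\alpha$ so that the formula holds as printed there.
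\end{remark}

\begin{remark}
The ingredients of the proof have a long history. Separating long blocks by
short discarded ones is Bernstein's method~\cite{Be27}; for large deviations
under mixing conditions, see~\cite{Br92,BD96}. The two-sided
bound~\eqref{eq:reset} below is an analogue of the uniformity condition for
Markov chains in~\cite[\S6.3]{DeZe}, and classical Markov chains in random
environments are treated in~\cite{Se94,Ki96}. For a fixed instrument,
decoupling inequalities already replace differentiability
in~\cite{CJPS19,BCJP21}, by way of Ruelle--Lanford functions. Recurrence of
positivity-improving blocks also underlies~\cite{MS22,PS23,RS24}, where it
yields contraction in a projective metric, and Doeblin-type minorizations are
used in~\cite{Pa26,HP26} for central limit theorems along disordered quantum
trajectories. Our contribution is to combine the two-sided bound with sparse,
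environment-dependent cuts and an $n$-dependent tilt. We know of no earlier
proof of the theorem other than that of~\cite{RS24}.
\end{remark}

\begin{example}
Assumption~(A2) cannot simply be removed. Let $\Omega=\cA=\{0,1\}$, with $\pp$
uniform and $\theta\omega=1-\omega$. On $\cc^2$, take
$\psi_{\omega,a}(X)=\langle a|X|a\rangle\,|1-a\rangle\langle1-a|$ and
$f_\omega(a)=(-1)^{a+\omega}$. Both the outcomes and the environment alternate,
so $\Sigma_{\omega,n}=(-1)^{a_1+\omega}n$ almost surely. Thus
$\lambda(\alpha)=|\alpha|$ and $\lambda^*(0)=0$, and~\eqref{eq:lower} fails for
$E=(-1,1)$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Notation and a preliminary lemma}
\label{ssec:prelim}

We use Kingman's theorem~\cite{Ki68} in the following form: if integrable
functions $g_n$ satisfy $g_{n+m}\leq g_n+g_m\circ\theta^n$ and
$\inf_n\frac1n\int g_n\dd\pp>-\infty$, then $g_n/n$ converges almost surely to
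this infimum. Birkhoff's theorem is the case
$g_n=\sum_{j=0}^{n-1}g\circ\theta^j$.

We omit $\omega$ from the notation when no confusion can arise. Set
\[
  W_n:=\sum_{j=0}^{n-1}F_{\theta^j\omega}
  \qquad\text{and}\qquad
  \lambda_n(\alpha):=\frac1n\log\sup_{\rho\in\St}M^{(n)}_{\rho}(\alpha).
\]
Since $|\Sigma_n|\leq W_n$, we have
\begin{equation}\label{eq:lip}
  \lambda_n(0)=0
  \qquad\text{and}\qquad
  |\lambda_n(\alpha)-\lambda_n(\beta)|\leq|\alpha-\beta|\,W_n/n .
\end{equation}
Any matrix can be written as $X=X_1-X_2+\mathrm{i}(X_3-X_4)$ with $X_l\geq0$
and $\sum_l\tr X_l\leq2\|X\|_1$. Hence, by~\eqref{eq:mgf} and positivity,
\begin{equation}\label{eq:norm}
  \Exp{n\lambda_n(\alpha)}\leq\|\Phi^{(\alpha)}_{n}\|\opone\leq2\Exp{n\lambda_n(\alpha)}.
\end{equation}
The subadditive sequence $g_n=\log\|\Phi_n^{(\alpha)}\|\opone$ thus satisfies
$|g_n|\leq|\alpha|W_n+\log2$, and Kingman's theorem gives the finite,
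deterministic limit~\eqref{eq:lambda}.

Next, for an integer $L\geq d$, consider the measurable set
\[
  G:=\Big\{\omega\ :\ W_{N_0}(\omega)\leq L\ \text{ and }\
  \Phi^{(0)}_{N_0,\omega}(X)\geq\frac{\one}{Ld}\ \text{ for all }X\in\St\Big\}.
\]
By compactness of $\St$, these sets increase to the event in~(A2) as
$L\to\infty$. We fix $L$ such that $\pp(G)>0$. Let $\Pi(X):=\tr[X]\,\one/d$ be
the reset channel. Because $\Phi^{(0)}_{N_0,\omega}$ maps $\St$ into itself and
every element of $\St$ is at most $\one\leq L\one/d$, we have
\begin{equation}\label{eq:reset}
  L^{-1}\,\Pi(X)\leq\Phi^{(0)}_{N_0,\omega}(X)\leq L\,\Pi(X)
  \qquad\text{for all $\omega\in G$ and $X\geq0$.}
\end{equation}

\begin{lemma}\label{lem:ergodic}
There is a set $\Omega_0$ of full $\pp$-measure on which, as $n\to\infty$,
\begin{enumerate}
  \item[\textnormal{i.}] $W_n/n\to\int F\dd\pp$;
  \item[\textnormal{ii.}] $\frac1n\#\{0\leq u<n:\theta^u\omega\in G\}\to\pp(G)$;
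  \item[\textnormal{iii.}] $\lambda_n\to\lambda$ uniformly on compact subsets of $\rr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts i and ii hold almost surely by Birkhoff's theorem. By~\eqref{eq:lambda}
and~\eqref{eq:norm}, $\lambda_n(\alpha)\to\lambda(\alpha)$ almost surely for
each fixed~$\alpha$. In particular, $\lambda$ is Lipschitz by~\eqref{eq:lip}.
Let $\Omega_0$ be the set on which i and ii hold and
$\lambda_n(\alpha)\to\lambda(\alpha)$ for all rational~$\alpha$. For
$\omega\in\Omega_0$, the functions $\lambda_n$ have the common Lipschitz
constant $\sup_nW_n/n<\infty$, so convergence on the rationals implies~iii.
\end{proof}

\subsection{Comparison with a product measure}

From now on, $\omega\in\Omega_0$ is fixed. Implied constants may depend on
$\omega$, but not on~$\rho$. Let $u_1<u_2<\dotsb$ be the integers $u\geq0$ with
$\theta^u\omega\in G$. Lemma~\ref{lem:ergodic}.ii gives $u_i/i\to1/\pp(G)$, so
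that
\begin{equation}\label{eq:cuts}
  t_k:=u_{N_0k^2}
  \qquad\text{satisfies}\qquad
  \lim_{k\to\infty}\frac{t_k}{k^2}=\frac{N_0}{\pp(G)}.
\end{equation}
In particular, $K_n:=\#\{k\geq1:t_k<n\}$ tends to infinity and is
$O(\sqrt n)$. As $t_{k+1}-t_k>N_0$, the integers larger than $t_1$ are
partitioned into the short and long blocks
\[
  B_k:=\{t_k+1,\dotsc,t_k+N_0\}
  \qquad\text{and}\qquad
  J_k:=\{t_k+N_0+1,\dotsc,t_{k+1}\},\qquad k\geq1.
\]
We keep only the contribution of the long blocks to $\Sigma_n$, namely
\begin{equation}\label{eq:T}
  T_n:=\sum_{k=1}^{K_n}Y_{n,k},
  \qquad\text{where}\qquad
  Y_{n,k}:=\sum_{j\in J_k,\ j\leq n}f_{\theta^{j-1}\omega}(a_j).
\end{equation}
For a word $w=(a_j)_{j\in J_k}$, let $\Psi_{k,w}$ be the composition of the maps
$\psi_{\theta^{j-1}\omega,a_j}$, $j\in J_k$, ordered as in~\eqref{eq:QMP}. Since
$\sum_w\Psi_{k,w}$ preserves the trace,
\[
  q_k(w):=\tr[\Psi_{k,w}(\one/d)]
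\]
defines a probability measure on $\cA^{J_k}$. Let $q:=\bigotimes_{k\geq1}q_k$.
This measure does not depend on $\rho$, and under it the variables
$Y_{n,1},\dotsc,Y_{n,K_n}$ are independent.

\begin{lemma}\label{lem:product}
Let $r_n:=W_{t_1}+LK_n=O(\sqrt n)$. For all $n>t_1$, we have
$|\Sigma_n-T_n|\leq r_n$ and
\[
  \Exp{-r_n}\,q\{T_n\in D\}\leq p_\rho\{T_n\in D\}\leq\Exp{r_n}\,q\{T_n\in D\}
\]
for every $\rho\in\St$ and every $D\subseteq\rr$.
\end{lemma}

\begin{proof}
Write $K=K_n$, so that $t_K<n\leq t_{K+1}$. The terms of $\Sigma_n$ missing from
$T_n$ have indices in $\{1,\dotsc,t_1\}\cup B_1\cup\dotsb\cup B_K$. In absolute
value, the first set contributes at most $W_{t_1}$, and each $B_k$ at most $L$
because $\theta^{t_k}\omega\in G$. This proves the first claim.

Now sum $p^{(t_{K+1})}_\rho$ over all outcomes with indices outside
$J_1\cup\dotsb\cup J_K$. By~\eqref{eq:QMP}, the probability of seeing the words
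$w_1,\dotsc,w_K$ on $J_1,\dotsc,J_K$ is
\[
  p_\rho(w_1,\dotsc,w_K)
  =\tr[(\Psi_{K,w_K}\circ\Gamma_K\circ\dotsb\circ\Psi_{1,w_1}\circ\Gamma_1)(\rho')],
\]
where $\Gamma_k:=\Phi^{(0)}_{N_0,\theta^{t_k}\omega}$ and
$\rho':=\Phi^{(0)}_{t_1,\omega}(\rho)\in\St$. Replace the maps $\Gamma_k$ by
$\Pi$, one at a time. All maps involved are positive, so by~\eqref{eq:reset}
each replacement changes the trace by a factor between $L^{-1}$ and~$L$. After
the last replacement, the trace equals $\prod_kq_k(w_k)$. Therefore,
\[
  L^{-K}\prod_{k=1}^Kq_k(w_k)\leq p_\rho(w_1,\dotsc,w_K)\leq L^{K}\prod_{k=1}^Kq_k(w_k).
\]
The second claim follows, as $T_n$ is a function of $(w_1,\dotsc,w_K)$ and
$L^K\leq\Exp{r_n}$.
\end{proof}

\subsection{The large deviation bounds}

Let $\Lambda_n(\alpha):=\frac1n\log\int\Exp{\alpha T_n}\dd q$. By
Lemma~\ref{lem:product}, for all $n>t_1$, $\rho\in\St$ and $\alpha\in\rr$,
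\begin{equation}\label{eq:compare}
  \Big|\frac1n\log M^{(n)}_\rho(\alpha)-\Lambda_n(\alpha)\Big|
  \leq(1+|\alpha|)\frac{r_n}{n}.
\end{equation}
This estimate is uniform in $\rho$, so the same bound holds for
$|\lambda_n(\alpha)-\Lambda_n(\alpha)|$. Using Lemma~\ref{lem:ergodic}.iii and
then~\eqref{eq:compare} again, we obtain, for every $\rho\in\St$,
\begin{equation}\label{eq:limits}
  \Lambda_n\to\lambda
  \quad\text{and}\quad
  \frac1n\log M^{(n)}_\rho\to\lambda,
  \qquad\text{uniformly on compact sets.}
\end{equation}

\begin{proof}[Proof of the upper bound~\eqref{eq:upper}]
Let $\gamma<\inf_{\operatorname{cl}E}\lambda^*$ be a real number, and let
$C:=\sup_nW_n/n$, so that $|\Sigma_n/n|\leq C$. The open sets
$H_\alpha:=\{s:s\alpha-\lambda(\alpha)>\gamma\}$, $\alpha\in\rr$, cover the
compact set $\operatorname{cl}E\cap[-C,C]$, so finitely many of them do. For
each of these, Markov's inequality and~\eqref{eq:limits} give
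\[
  p_\rho\{\Sigma_n/n\in H_\alpha\}
  \leq\Exp{-n(\gamma+\lambda(\alpha))}M^{(n)}_\rho(\alpha)=\Exp{-n\gamma+o(n)}.
\]
Sum over the finite cover and let $\gamma$ increase to
$\inf_{\operatorname{cl}E}\lambda^*$.
\end{proof}

\begin{proof}[Proof of the lower bound~\eqref{eq:lower}]
The summands in~\eqref{eq:T} satisfy
$|Y_{n,k}|\leq b_k:=W_{t_{k+1}}-W_{t_k}$. By Lemma~\ref{lem:ergodic}.i
and~\eqref{eq:cuts}, $W_{t_k}/k^2$ has a finite limit. Hence $b_k=o(k^2)$ and
\[
  \sum_{k=1}^{K_n}b_k^2\leq W_{t_{K_n+1}}\max_{k\leq K_n}b_k=o(K_n^4)=o(n^2).
\]
Together with~\eqref{eq:limits}, this shows that Lemma~\ref{lem:indep} applies
to $T_n$ under~$q$. Let $s\in\operatorname{int}E$ and choose $\delta>0$ with
$(s-3\delta,s+3\delta)\subseteq E$. For large $n$ we have $r_n\leq n\delta$, so
Lemma~\ref{lem:product} gives
\[
  p_\rho\{\Sigma_n/n\in E\}
  \geq p_\rho\{|T_n/n-s|<2\delta\}
  \geq\Exp{-r_n}\,q\{|T_n/n-s|<2\delta\}.
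\]
By Lemma~\ref{lem:indep}, the left-hand side of~\eqref{eq:lower} is at least
$-\lambda^*(s)$. Taking the supremum over $s\in\operatorname{int}E$ completes
the proof of Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{An abstract lower bound for independent summands}
\label{app:indep}

The following lemma is a variant of Cram\'er's change-of-measure argument; see
e.g.~\cite[\S2.2]{DeZe}. Letting the tilt depend on $n$ is also a standard
device~\cite{CS85,DS21}. The penalty $\delta|\alpha|$ in the proof keeps the
tilt bounded, so that the endpoints of the domain of $\lambda^*$ need no
separate treatment.

\begin{lemma}\label{lem:indep}
For each $n$, let $T_n=\sum_{k=1}^{K_n}Y_{n,k}$ be a sum of real random
variables that are independent under a probability measure~$q$, with
$|Y_{n,k}|\leq b_k$ and $\sum_{k=1}^{K_n}b_k^2=o(n^2)$. Suppose that
$\Lambda_n(\alpha):=\frac1n\log\int\Exp{\alpha T_n}\dd q$ converges to a
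function $\lambda:\rr\to\rr$ uniformly on compact sets. Then, for all
$s\in\rr$ and $\delta>0$,
\[
  \liminf_{n\to\infty}\frac1n\log q\{|T_n/n-s|<2\delta\}\geq-\lambda^*(s).
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda^*(s)<\infty$. Note that
$\lambda^*(s)\geq-\lambda(0)=0$. Fix $R>\lambda^*(s)/\delta$ and consider
\[
  h_n(\alpha):=s\alpha-\Lambda_n(\alpha)-\delta|\alpha|.
\]
We have $h_n(0)=0$, whereas $\lim_nh_n(\pm R)\leq\lambda^*(s)-\delta R<0$. For
large $n$, the maximum of $h_n$ on $[-R,R]$ is therefore attained at an interior
point~$\alpha_n$. The function $\Lambda_n$ is smooth because $T_n$ is bounded;
let $m_n:=\Lambda_n'(\alpha_n)$. If $\alpha_n\neq0$, then $h_n'(\alpha_n)=0$
gives $s-m_n=\delta\operatorname{sgn}\alpha_n$. If $\alpha_n=0$, then the
one-sided derivatives of $h_n$ give $|s-m_n|\leq\delta$. In both cases,
\begin{equation}\label{eq:critical}
  |s-m_n|\leq\delta
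  \qquad\text{and}\qquad
  \alpha_nm_n+\delta|\alpha_n|=\alpha_ns.
\end{equation}

Define a probability measure by
$\mathrm{d}\hat q_n:=\Exp{\alpha_nT_n-n\Lambda_n(\alpha_n)}\dd q$. The density
factorizes over $k$, so the $Y_{n,k}$ remain independent under~$\hat q_n$. Under
this measure, $T_n/n$ thus has mean $m_n$ and variance at most
$n^{-2}\sum_{k\leq K_n}b_k^2\to0$. By Chebyshev's inequality, the event
$A_n:=\{|T_n/n-m_n|<\delta\}$ satisfies $\hat q_n(A_n)\to1$.

On $A_n$, \eqref{eq:critical} gives both $|T_n/n-s|<2\delta$ and
$\alpha_nT_n\leq n\alpha_ns$. Hence,
\[
  q\{|T_n/n-s|<2\delta\}
  \geq\int_{A_n}\Exp{-\alpha_nT_n+n\Lambda_n(\alpha_n)}\dd\hat q_n
  \geq\hat q_n(A_n)\,\Exp{-n(\alpha_ns-\Lambda_n(\alpha_n))}.
\]
Finally,
$\alpha_ns-\Lambda_n(\alpha_n)\leq\lambda^*(s)+\sup_{[-R,R]}|\Lambda_n-\lambda|
=\lambda^*(s)+o(1)$.
\end{proof}

\end{document}
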